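\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Law}{Law}

\title{A reduction scheme for networks of anharmonic Brownian oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colangeli, Duong and Muntean reduced two coupled harmonic Brownian oscillators by combining the invariant manifold method with the Fluctuation-Dissipation Theorem. We extend their elimination of velocities to any number of oscillators, with a general friction matrix and a nonlinear, possibly multi-well, potential. Under an overdamping condition, which for harmonic networks holds exactly up to the critical coupling, the Invariance Equation has a global solution. It determines an elliptic diffusion with the exact Gibbs law at every temperature. At fixed friction and low temperature, this diffusion reproduces all metastable relaxation rates of the inertial dynamics in a generic landscape, prefactors included. For two wells, the laws of the two processes started from local equilibrium merge in total variation, uniformly in time. Both statements fail for the Smoluchowski equation. We also show that the earlier reduction to one inertial oscillator can give an indefinite diffusion matrix, and we repair it.
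\end{abstract}

\section{Introduction}
Polymers, proteins and networks of electrical or mechanical oscillators are commonly modelled by coupled Langevin equations. Often only the positions are of interest, and one would like a Markovian equation for them alone. The Smoluchowski equation provides one in the limit of infinite friction; see \cite{Kramers}, and \cite{Blassel} for a recent treatment. At finite friction it has the right equilibrium but the wrong kinetics. Corrections in inverse powers of the friction go back to \cite{Wilemski,Titulaer}. In one dimension, Kalinay and Percus \cite{KP} formally recast them as a position-dependent diffusion coefficient.

A scheme that needs no such expansion was proposed by Colangeli and Muntean \cite{CM}, and developed by Colangeli, Duong and Muntean \cite{CDM} for two coupled harmonic oscillators. The drift is obtained from an invariant manifold \cite{GK}, and the noise is then chosen to preserve the stationary covariance. In \cite{CDM} the relevant solution of the Invariance Equations is followed numerically up to a critical coupling, the diffusion matrix is computed for identical beads, and two reduction paths are found to commute. Later work gave Wasserstein estimates for one oscillator and for two overdamped ones \cite{CDM23}, and treated generalized Langevin dynamics with a quadratic potential \cite{CDM24} and geometric Brownian motions \cite{CCDS}. The exact results in these papers concern linear equations, and the uniform error bounds of \cite{CDM23} are designed for high friction or weak coupling. The extension to anharmonic chains is raised in the conclusions of \cite{CDM}.

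Here we carry out that extension for potentials with bounded Hessian. If $v=h(x)$ is the slow invariant manifold and $\Gamma$ is the friction matrix, our reduced model is the overdamped dynamics in the original potential with mobility
\[
A(x)=\bigl(\Gamma+Dh(x)\bigr)^{-1}.
\]
We prove that this model is well defined, and that it coincides with the overdamped model of \cite{CDM} for two harmonic oscillators. Our main results, Theorems \ref{thm:spec} and \ref{thm:comp}, show that it captures thermally activated transitions to leading order \emph{at fixed friction}, although $h$ is computed from the noise-free equation.

Several ingredients are classical. For harmonic networks the closure belongs to the theory of overdamped quadratic pencils \cite{Duffin,KL}. Our construction of $h$ adapts the weighted spaces and quadratic cones used for inertial manifolds \cite{Smith,Mora,Mik}. The rates that we recover are those of Kramers and Langer \cite{Kramers,Langer}. For the inertial dynamics we quote them from Bony, Le Peutrec and Michel \cite{BLM}; see \cite{LRS} for transition times. For the reduced dynamics we use error-function test functions, as in \cite{BGK,LMS,LPM}. The spectral theorems of \cite{LPM,BLM} assume smooth coefficients, whereas $A$ is only known to be continuous, so we give a separate proof at the level of quadratic forms.

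Section \ref{sec:model} introduces the model. Section \ref{sec:over} constructs the reduced dynamics and locates the critical coupling. Section \ref{sec:low} compares the reduced and the original dynamics. Section \ref{sec:single} treats the reduction to a single oscillator, and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{The model}\label{sec:model}
In mass-weighted coordinates $x,v\in\R^N$, the network obeys
\begin{equation}\label{lang}
dx=v\,dt,\qquad dv=-\nabla U(x)\,dt-\Gamma v\,dt+\sqrt{2\beta^{-1}\Gamma}\,dW .
\end{equation}
Here $\beta$ is the inverse temperature, $W$ is a standard Brownian motion, and $\Gamma$ is symmetric with smallest eigenvalue $\gamma_0>0$. Throughout, $U$ is $C^2$, its Hessian is bounded, and $U(x)\ge c|x|-C$. The letters $c,C,\eta$ denote positive constants independent of $\beta$, and scalars are identified with multiples of the identity. The equilibrium law of the positions is $\rho_\beta\propto e^{-\beta U}dx$.

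We call the network \emph{overdamped} if there are $\mu,\delta>0$ such that
\begin{equation}\label{H}\tag{H}
\mu\Gamma-\mu^2-\nabla^2U(x)\ \ge\ \delta^2\qquad\text{for all }x\in\R^N .
\end{equation}
For $\Gamma=\gamma$ and $\nabla^2U\le\omega^2$, this follows from the familiar inequality $\gamma^2>4\omega^2$ by taking $\mu=\gamma/2$. The condition bounds the Hessian from above only, so it allows many wells and arbitrarily sharp barriers. The matrices $\Gamma$ and $\nabla^2U$ need not commute.

\begin{example}\label{ex:net}
On a graph with Laplacian matrix $J$, let $\Gamma=\diag(\gamma_i)$ and
\[
U(x)=\sum_iU_i(x_i)+k\sum_{i\sim j}F(x_i-x_j),\qquad U_i''\le\omega_i^2,\quad F''\le1 .
\]
Then $\nabla^2U\le K_0+kJ$ with $K_0=\diag(\omega_i^2)$. Thus \eqref{H} holds whenever it holds for the harmonic network with stiffness $K_0+kJ$. This covers confined Frenkel--Kontorova chains and the Kuramoto interaction $F(s)=1-\cos s$. The model of \cite{CDM} is the quadratic case with $N=2$.
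\end{example}

\section{Coupled overdamped oscillators}\label{sec:over}

\subsection{Exact solution of the Invariance Equation}
We seek a closure $v=h(x)$ of the noise-free equation $\ddot x+\Gamma\dot x+\nabla U(x)=0$. The chain rule gives $\dot v=Dh\,h$, and the equation of motion gives $\dot v=-\nabla U-\Gamma h$. The Invariance Equation is therefore
\begin{equation}\label{IE}
\bigl(\Gamma+Dh(x)\bigr)h(x)=-\nabla U(x).
\end{equation}
To select the slow solution, let $\cM$ be the set of initial data whose noise-free trajectory satisfies $e^{\mu t}(x(t),\dot x(t))\in L^2(-\infty,0)$. This set is invariant, and it contains all equilibria and their unstable manifolds. The following result is proved in Appendix \ref{app:A}.

\begin{theorem}\label{thm:closure}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] $\cM$ is the graph of a $C^1$ map $h:\R^N\to\R^N$ with bounded derivative, independent of the choice of $\mu$. This map solves \eqref{IE}, and
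\begin{equation}\label{S}
S:=\Gamma+Dh+Dh^T\ \ge\ 2\delta .
\end{equation}
\item[(ii)] At a critical point of $U$, put $K=\nabla^2U$, $P=Dh$ and $Q(\lambda)=\lambda^2+\lambda\Gamma+K$. Then
\begin{equation}\label{QME}
P^2+\Gamma P+K=0 .
\end{equation}
All $2N$ roots of $\det Q$ are real. The $N$ eigenvalues of $P$ (the slow roots) lie above $-\mu$, and the other $N$ (the fast roots) lie below $-\mu$.
\end{itemize}
\end{theorem}

\subsection{The Fluctuation-Dissipation Theorem}
The closure also simplifies the noisy equation. Put $u=v-h(x)$. The paths of $x$ are $C^1$, so no It\^o correction arises, and \eqref{IE} turns \eqref{lang} into the equivalent system
\begin{equation}\label{xu}
dx=\bigl(h(x)+u\bigr)dt,\qquad du=-\bigl(\Gamma+Dh(x)\bigr)u\,dt+\sqrt{2\beta^{-1}\Gamma}\,dW .
\end{equation}
The matrix $\Gamma+Dh$ thus acts as an effective friction: it damps $u$, and by \eqref{IE} it relates the drift $h$ to the force. We take its inverse $A$ as the mobility and impose the Einstein relation. The reduced process $y_t$ is defined by the Fokker--Planck equation
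\begin{equation}\label{FP}
\partial_t\rho=\Div\bigl[A(\rho\nabla U+\beta^{-1}\nabla\rho)\bigr]=-\Div(h\rho)+\beta^{-1}\Div(A\nabla\rho).
\end{equation}
More precisely, its generator is $-\cL_r$, where $\cL_r$ is the operator on $L^2(\nu)$, $\nu=e^{-\beta U}dx$, associated with the form
\begin{equation}\label{form}
\cE(f,\phi)=\beta^{-1}\int A^T\nabla f\cdot\nabla\bar\phi\;d\nu,\qquad f,\phi\in H^1(\nu).
\end{equation}

\begin{theorem}\label{thm:fdt}
Assume \eqref{H} and let $\beta>0$.
\begin{itemize}
\item[(i)] $A$ is bounded and continuous, and the diffusion matrix $\Sigma=(A+A^T)/(2\beta)$ is uniformly positive definite. The form \eqref{form} defines a Markov semigroup with invariant law $\rho_\beta$.
\item[(ii)] Solutions of \eqref{lang} satisfy, for all $t\ge0$,
\[
\mathbb E|v_t-h(x_t)|^2\le e^{-(\gamma_0+2\delta)t}\,\mathbb E|v_0-h(x_0)|^2+\frac{2\tr\Gamma}{\beta(\gamma_0+2\delta)} .
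\]
\item[(iii)] If $U=\frac12x\cdot Kx$, then $h(x)=Px$ and $P\overline R+\overline RP^T=-2\Sigma$ with $\overline R=(\beta K)^{-1}$. This is the Lyapunov equation that fixes the noise in \cite{CDM}.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{S}, the symmetric part of $\Gamma+Dh$ is $(\Gamma+S)/2\ge\gamma_0/2+\delta$. Hence $A$ exists and is bounded. Since $Dh$ is bounded,
\[
\xi\cdot A\xi\ge(\gamma_0/2+\delta)|A\xi|^2\ge c|\xi|^2 .
\]
So $\cE$ is a non-symmetric Dirichlet form, and its semigroup and the adjoint semigroup are sub-Markovian \cite{MR}. Both preserve constants, because $\cE(1,\cdot)=\cE(\cdot,1)=0$. This proves (i). It\^o's formula in \eqref{xu} gives $\frac{d}{dt}\mathbb E|u|^2\le-(\gamma_0+2\delta)\mathbb E|u|^2+2\beta^{-1}\tr\Gamma$, which proves (ii). In (iii), $\cM$ is a linear subspace, and \eqref{QME} gives $A=-PK^{-1}$.
\end{proof}

At zero temperature \eqref{FP} reduces to the flow $\dot y=h(y)$, whose orbits are exact solutions of the noise-free inertial equation.

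\subsection{The critical coupling}
For harmonic networks, \eqref{H} holds until the slow and fast roots meet.

\begin{proposition}\label{prop:kc}
Let $U=\frac12x\cdot(K_0+kJ)x$ with $K_0>0$, $J\ge0$, $J\ne0$ and $k\ge0$. Put $N_\mu=\mu\Gamma-\mu^2-K_0$, and suppose that $N_\mu>0$ for some $\mu$. Then \eqref{H} holds if and only if
\begin{equation}\label{kc}
k<k_c:=\sup_{\mu:\,N_\mu>0}\ \bigl\|N_\mu^{-1/2}JN_\mu^{-1/2}\bigr\|^{-1}.
\end{equation}
As $k\uparrow k_c$, a slow root and a fast root merge.
\end{proposition}

\begin{proof}
Condition \eqref{H} says that $I_k=\{\mu:N_\mu>kJ\}$ is nonempty, which is \eqref{kc}. The map $\mu\mapsto N_\mu$ is strictly concave, so $I_k$ is a bounded open interval that shrinks as $k$ grows. Since $N_\mu-kJ=-Q(-\mu)$, its endpoints are minus a slow root and minus a fast root. If its length did not tend to zero, $N_\mu\ge k_cJ$ would hold at two distinct points, and strictly at their midpoint. Then $I_{k_c}$ would be nonempty, a contradiction.
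\end{proof}

For two oscillators, with $q_i=\gamma_i\mu-\mu^2-\omega_i^2$, formula \eqref{kc} reads
\[
k_c=\max_{\mu:\,q_1,q_2>0}\frac{q_1q_2}{q_1+q_2}.
\]
Identical beads give $k_c=(\gamma^2-4\omega^2)/8$, as in \cite{CDM}. The anharmonic networks of Example \ref{ex:net} can be reduced on the whole interval $0\le k<k_c$ of their harmonic counterpart.

\begin{remark}
The hypothesis $\gamma_i^2>4\omega_i^2$ of \cite{CDM} also allows harmonic oscillators that admit no common $\mu$. The diffusion matrix is positive in that case too. Follow a continuous solution $P(k)$ of \eqref{QME} from the diagonal matrix of the individual slow roots, where $S>0$, and put $P_f=-\Gamma-P^T=P-S$. Since $SP=P^TP-K$ is symmetric, $\ker S$ is invariant under $P$, and $P=P_f$ on it. Hence $S>0$, and so $\Sigma>0$, until $P$ and $P_f$ first share an eigenvalue.
\end{remark}

\section{The low temperature regime}\label{sec:low}
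With several wells, the slowest processes are the noise-induced transitions between them. To study these we fix $U$ and $\Gamma$, let $\beta\to\infty$, and assume:
\begin{itemize}
\item[(M)] $U$ is a smooth Morse function, its derivatives of order at least two are bounded, and $|\nabla U|\ge c$ outside a compact set.
\end{itemize}
Let $m_1,\dots,m_n$ be the local minima. A \emph{saddle} is a critical point of index one. Near a saddle $z$, the set $\{U<U(z)\}$ has two sides. For each side choose any minimum in the component of $\{U<U(z)\}$ containing that side, and call the two indices $z+$ and $z-$. This makes the saddles the edges of a graph on the minima.

Let $\kappa_z$ be the positive root of
\begin{equation}\label{kappa}
\det\bigl(\kappa^2+\kappa\Gamma+\nabla^2U(z)\bigr)=0 .
\end{equation}
It exists and is unique, since the eigenvalues of this matrix increase strictly to infinity with $\kappa\ge0$ and exactly one starts negative. Define
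\[
w_i=\Bigl(\frac{2\pi}\beta\Bigr)^{N/2}\frac{e^{-\beta U(m_i)}}{\sqrt{\det\nabla^2U(m_i)}},\qquad
g_z=\frac{\kappa_z}{2\pi}\Bigl(\frac{2\pi}\beta\Bigr)^{N/2}\frac{e^{-\beta U(z)}}{\sqrt{|\det\nabla^2U(z)|}},
\]
and, for $a,b\in\mathbb C^n$,
\[
\cD(a,b)=\sum_zg_z(a_{z+}-a_{z-})\overline{(b_{z+}-b_{z-})},\qquad\langle a,b\rangle_w=\sum_iw_ia_i\bar b_i .
\]
Let $0=\Lambda_1<\Lambda_2\le\dots\le\Lambda_n$ be the eigenvalues of $\cD$ relative to $\langle\cdot,\cdot\rangle_w$. They are the relaxation rates of the Markov chain that leaves well $i$ through an incident saddle $z$ at the Kramers--Langer rate $g_z/w_i$.

\begin{theorem}\label{thm:spec}
Assume \eqref{H} and (M). There is $c_1>0$ such that, for large $\beta$, the spectrum of $\cL_r$ in $\{|\lambda|\le c_1\}$ consists of $n$ eigenvalues, counted with algebraic multiplicity. They can be ordered so that
\[
\lambda_j^r=(1+o(1))\,\Lambda_j,\qquad j=1,\dots,n .
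\]
If $\Pi_r$ is their spectral projector, then $\|e^{-t\cL_r}(1-\Pi_r)\|\le Ce^{-ct}$ for $t\ge1$.
\end{theorem}

The proof is in Appendix \ref{app:B}. It allows minima and saddles of equal height, as occur in symmetric networks. The inertial factor $\kappa_z$ appears because $-A(z)\nabla^2U(z)=Dh(z)$, and $\kappa_z$ is an eigenvalue of $Dh(z)$ by Theorem \ref{thm:closure}(ii).

We now compare three dynamics: the original one, with generator $-\cL$; the reduced one; and the Smoluchowski process $y^S_t$, which is \eqref{FP} in its first form with $A=\Gamma^{-1}$. Call $U$ \emph{generic} if its minima have distinct heights and its saddles have distinct heights. In that case let $m_1$ be the global minimum. For $j\ge2$, let $z_j$ be the saddle at which the sublevel component containing $m_j$ first merges with one containing a deeper minimum. Let $\kappa_z^S$ be the positive root of $\det(\kappa\Gamma+\nabla^2U(z))=0$, and put $\theta_j=\kappa^S_{z_j}/\kappa_{z_j}$.

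\begin{theorem}\label{thm:comp}
Assume \eqref{H} and (M), and let $U$ be generic.
\begin{itemize}
\item[(i)] The nonzero exponentially small eigenvalues $\lambda_j$, $\lambda_j^r$, $\lambda_j^S$ of the original, reduced and Smoluchowski dynamics can be labelled so that
\[
\lim_{\beta\to\infty}\frac{\lambda_j^r}{\lambda_j}=1,\qquad\lim_{\beta\to\infty}\frac{\lambda_j^S}{\lambda_j}=\theta_j>1,\qquad j=2,\dots,n .
\]
\item[(ii)] Let $n=2$, and let $B$ be a small fixed ball around $m_2$. Give $x_0$, $y_0$ and $y_0^S$ the law $\rho_\beta(\cdot\,|B)$, and let $v_0$ be an independent Maxwellian velocity. Then
\begin{align*}
\lim_{\beta\to\infty}\ \sup_{t\ge0}\|\Law(x_t)-\Law(y_t)\|_{TV}&=0,\\
\lim_{\beta\to\infty}\ \sup_{t\ge0}\|\Law(x_t)-\Law(y^S_t)\|_{TV}&=\max_{s\ge0}\bigl(e^{-s}-e^{-\theta_2s}\bigr)>0 .
\end{align*}
\end{itemize}
\end{theorem}

Here the total variation distance is the supremum over events. The proof is in Appendix \ref{app:C}. If $\Gamma=\gamma$ and $-\omega_b^2$ is the negative eigenvalue of $\nabla^2U(z_j)$, then
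\[
\theta_j=\tfrac12\Bigl(1+\sqrt{1+4\omega_b^2/\gamma^2}\Bigr).
\]
Condition \eqref{H} does not restrict $\omega_b$. The Smoluchowski rates can therefore be wrong by an arbitrarily large factor in systems for which the reduced rates are asymptotically exact.

\section{Reduced dynamics for a single oscillator}\label{sec:single}
We return to harmonic networks, $U=\frac12x\cdot Kx$. The other reduction path of \cite{CDM} first retains $(x_1,v_1)$, and only then eliminates $v_1$. The stationary covariance of $(x_1,v_1)$ is $\beta^{-1}\diag(\Omega^{-2},1)$, where $\Omega^{-2}=(K^{-1})_{11}$. For a reduced drift $(v_1,-ax_1-bv_1)$, the Lyapunov equation gives
\[
\Sigma=\frac1{2\beta}\begin{pmatrix}0&a\Omega^{-2}-1\\a\Omega^{-2}-1&2b\end{pmatrix}.
\]
This matrix is indefinite unless $a=\Omega^2$, and an indefinite matrix cannot be produced by any real noise.

The invariant manifold need not give this value of $a$. Take $N=2$, $\gamma_1=\gamma_2$, $\omega_1\ne\omega_2$ and $0<k<k_c$. The closure of \cite{CDM} is then a normal mode, so $a$ is an eigenvalue of $K$. But $\Omega^2$ lies strictly between the two eigenvalues, because $(1,0)$ is not an eigenvector. The intermediate model of \cite[Section 3]{CDM} is then not a stochastic process. It can be repaired by keeping the slow eigenvalue and giving up the fast one.

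\begin{proposition}
Assume \eqref{H}. Let $\alpha<0$ be the largest eigenvalue of $P$, and suppose that it has an eigenvector with nonzero first component. Put $\gamma_*=|\alpha|+\Omega^2/|\alpha|$. The oscillator
\begin{equation}\label{single}
\ddot q+\gamma_*\dot q+\Omega^2q=\sqrt{2\gamma_*/\beta}\;\dot W
\end{equation}
has the stationary law of $(x_1,v_1)$, satisfies \eqref{H}, and has slow root $\alpha$. Eliminating its velocity gives
\begin{equation}\label{last}
\dot q=\alpha q+\sqrt{2|\alpha|/(\beta\Omega^2)}\;\dot W .
\end{equation}
The same equation results from eliminating $y_2,\dots,y_N$ from \eqref{FP} along the slowest mode. The two reduction paths thus commute for every $N$.
\end{proposition}

\begin{proof}
The stationary covariance of \eqref{single} is $\beta^{-1}\diag(\Omega^{-2},1)$, and its roots are $\alpha$ and $\Omega^2/\alpha$. We must show that $\alpha^2<\Omega^2$. Let $e$ be a unit eigenvector for the smallest eigenvalue $k_1\le\Omega^2$ of $K$. The quadratic $e\cdot Q(\lambda)e$ is negative at $-\mu$, so it has two distinct negative roots with product $k_1$. The larger one, $\lambda_e$, satisfies $\lambda_e^2<k_1$. Since $Q(0)$ is positive definite and $Q(\lambda_e)$ is not, $\det Q$ has a root in $[\lambda_e,0)$. Hence $\alpha^2\le\lambda_e^2<\Omega^2$.

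The mobility obtained from \eqref{single} is $(\gamma_*+\alpha)^{-1}=|\alpha|/\Omega^2$, which gives \eqref{last}. Along the other path, the slowest mode is an invariant line parametrized by $y_1$, with drift $\alpha y_1$. Matching the variance $(\beta\Omega^2)^{-1}$ gives \eqref{last} again.
\end{proof}

\section{Conclusions}\label{sec:concl}
The elimination of velocities by an invariant manifold and a fluctuation-dissipation relation extends to nonlinear networks of any size. One matrix field, $(\Gamma+Dh)^{-1}$, yields the exact slow deterministic flow, the exact equilibrium law and the leading-order activation rates. It is independent of the temperature, and the friction need only satisfy \eqref{H}.

Some questions remain open. Our Hessian bound excludes potentials of quartic growth, and we use a single bath temperature. The limits in Section \ref{sec:low} are taken at fixed $N$ and come without a rate. The total variation statement is proved for two wells only, and the elimination of positions for harmonic networks only.

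\appendix

\section{Construction of the closure}\label{app:A}
Place a minimum of $U$ at the origin and put $G=\Gamma-2\mu$. Function spaces in this appendix are over $(-\infty,0)$. Note that $\int G\phi'\cdot\phi=0$ for $\phi\in H_0^1$. We start with a linear lemma.

\begin{lemma}\label{lem:lin}
Let $R(t)$ be measurable and symmetric, with $\delta^2\le R\le C$. For $\xi\in\R^N$, the problem $Z''+GZ'=RZ$, $Z(0)=\xi$, has a unique solution $Z=Z[R,\xi]\in H^2$. It satisfies $\|Z\|_{H^2}\le C|\xi|$ and
\begin{equation}\label{cone}
\xi\cdot G\xi+2\xi\cdot Z'(0)\ge2\delta|\xi|^2 .
\end{equation}
If $\tilde R$ obeys the same bounds, then $\|Z[\tilde R,\xi]-Z\|_{H^2}\le C\|(\tilde R-R)Z\|_{L^2}$.
\end{lemma}

\begin{proof}
The form $\int(Y'\cdot\phi'-GY'\cdot\phi+RY\cdot\phi)$ is bounded and coercive on $H_0^1$. Apply the Lax--Milgram lemma to $Z-e^t\xi$, and then to $Z[\tilde R,\xi]-Z$. This gives existence, uniqueness and the bounds in $H^1$, and the equation upgrades them to $H^2$. The left side of \eqref{cone} equals
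\[
\int(Z\cdot GZ+2Z\cdot Z')'=2\int\bigl(|Z'|^2+Z\cdot RZ\bigr)\ge4\delta\int Z\cdot Z'=2\delta|\xi|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
(i) In terms of $X(t)=e^{\mu t}x(t)$, the noise-free equation is
\[
X''+GX'=\Phi(t,X),\qquad\Phi(t,X)=(\mu\Gamma-\mu^2)X-e^{\mu t}\nabla U(e^{-\mu t}X).
\]
The trajectory belongs to $\cM$ exactly when $X\in H^1$. We have $\Phi(t,0)=0$, and $\delta^2\le D_X\Phi\le C$ by \eqref{H}. Given $x\in\R^N$, write $X=e^tx+Y$ with $Y\in H_0^1$. The map sending $Y$ to the functional
\[
\phi\mapsto\int\bigl(X'\cdot\phi'-GX'\cdot\phi+\Phi(t,X)\cdot\phi\bigr)
\]
is Lipschitz and strongly monotone from $H_0^1$ to its dual. By Zarantonello's theorem such a map is bijective \cite{Zeidler}. So there is a unique solution $X_x\in H^1$ with $X_x(0)=x$. By the equation it is classical and lies in $H^2$. Thus $\cM$ is the graph of $h(x)=X_x'(0)-\mu x$. The sets $\cM$ for two admissible values of $\mu$ are nested graphs over $\R^N$, so they coincide.

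Next, $X_{x+\xi}-X_x=Z[R_{x,\xi},\xi]$, where
\[
R_{x,\xi}(t)=\int_0^1D_X\Phi\bigl(t,(1-s)X_x(t)+sX_{x+\xi}(t)\bigr)ds .
\]
By Lemma \ref{lem:lin}, $x\mapsto X_x$ is Lipschitz into $H^2$. Hence $R_{x,\xi}(t)$ is continuous in $(x,\xi)$ for each $t$. The last estimate of the lemma and dominated convergence show that the linear map $e\mapsto Z[R_{x,\xi},e]'(0)$ is continuous in $(x,\xi)$. Therefore $h$ is $C^1$, with bounded derivative
\[
Dh(x)\xi=Z[R_{x,0},\xi]'(0)-\mu\xi .
\]
Now \eqref{cone} is \eqref{S}, and the invariance of $\cM$ gives \eqref{IE}.

(ii) At a critical point $x_0$ we have $(x_0,0)\in\cM$, so $h(x_0)=0$. Evaluate \eqref{IE} at $x_0+s\xi$, divide by $s$ and let $s\to0$. This gives \eqref{QME}, and hence $Q(\lambda)=(\lambda+\Gamma+P)(\lambda-P)$. Transposing gives $Q(\lambda)=(\lambda-P^T)(\lambda-P_f)$ with $P_f=-\Gamma-P^T$. The roots of $\det Q$ are thus the eigenvalues of $P$ and of $P_f$.

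Let $e$ be a unit complex eigenvector of either matrix, with eigenvalue $\lambda$. Then $\lambda$ is a root of the real quadratic $e^*Q(\cdot)e$. This quadratic is negative at $-\mu$, so it has one real root on each side of $-\mu$. Its derivative at $\lambda$ is $2\lambda+e^*\Gamma e$, which equals $e^*Se>0$ for $P$ and $-e^*Se<0$ for $P_f$. So $\lambda>-\mu$ in the first case and $\lambda<-\mu$ in the second.
\end{proof}

\section{Small eigenvalues of the reduced generator}\label{app:B}
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\nu)$. Put $[\phi]^2=\beta^{-1}\|\nabla\phi\|^2$ and $\cD(a)=\cD(a,a)$. Then
\[
\operatorname{Re}\cE(\phi,\phi)\ge c[\phi]^2,\qquad|\cE(f,\phi)|\le C[f][\phi].
\]
Let $B_i$ be small disjoint balls around the minima, independent of $\beta$. Let $\hat\phi\in\mathbb C^n$ be the vector of $\nu$-averages of $\phi$ over these balls. Laplace's method gives $\nu(B_i)=(1+o(1))w_i$. All $o(1)$ terms below are uniform in the functions and vectors involved.

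\begin{lemma}\label{lem:test}
If the balls are small enough, there is a linear map $a\mapsto\psi_a$ from $\mathbb C^n$ to $H^1(\nu)$ such that $\psi_a=a_i$ on $B_i$, $[\psi_a]^2\le C\cD(a)$, and
\begin{equation}\label{key}
\cE(\psi_a,\phi)=\cD(a,\hat\phi)+o(1)\,\cD(a)^{1/2}[\phi]\qquad\text{for all }\phi\in H^1(\nu).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one saddle.} Let $z$ be a saddle, $K=\nabla^2U(z)$ and $P=Dh(z)$, so that $A(z)=-PK^{-1}$. By Theorem \ref{thm:closure}(ii) there is a real $\ell\ne0$ with $P^T\ell=\kappa_z\ell$. Normalize it by $\ell\cdot A(z)\ell=\kappa_z$, and put $e=-K^{-1}\ell$. Then
\[
A(z)^T\ell=\kappa_ze,\qquad\ell\cdot e=1,\qquad e\cdot Ke=-1 .
\]
The hyperplane $\ell^\perp$ is $K$-orthogonal to $e$, so $K$ is positive on it. Let $T$ have as columns $e$ and a $K$-orthonormal basis of $\ell^\perp$. The Morse lemma gives a chart $x=\Theta(\xi)$, $\xi=(\xi_1,\xi')$, with $\Theta(0)=z$, $D\Theta(0)=T$ and
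\[
U=U(z)+\tfrac12\bigl(|\xi'|^2-\xi_1^2\bigr).
\]
Choose the sign of $\ell$ so that $\xi_1>0$ is the side of $z+$. In this chart $\cE$ has the continuous coefficient matrix $\tilde A=|\det D\Theta|\,D\Theta^{-1}A^TD\Theta^{-T}$. Since $T^T\ell=e_1$,
\[
\tilde A(0)e_1=\kappa_z|\det K|^{-1/2}e_1 .
\]

Fix a small $r>0$. On the box $V_z=\{|\xi_1|\le r,\ |\xi'|\le2r\}$ define
\[
p_z=\int_{-r}^{\xi_1}e^{-\beta s^2/2}ds\Big/\int_{-r}^re^{-\beta s^2/2}ds ,
\]
and let $\cE_z$ be the integral \eqref{form} restricted to $V_z$. The density
\[
\beta^{-1}|\partial_1p_z|^2e^{-\beta U}=\frac{1+o(1)}{2\pi}\,e^{-\beta U(z)}e^{-\beta|\xi|^2/2}
\]
has mass $O(g_z)$ and concentrates at $\xi=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{crude}
|\cE_z(p_z,\phi)|\le Cg_z^{1/2}[\phi].
\end{equation}
For the same reason, replacing $\tilde A$ by $\tilde A(0)$ and restricting to $|\xi'|\le r/2$ changes $\cE_z(p_z,\phi)$ by $o(1)g_z^{1/2}[\phi]$. The product $e^{-\beta U}\partial_1p_z$ does not depend on $\xi_1$, so integration in $\xi_1$ gives
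\begin{equation}\label{faces}
\cE_z(p_z,\phi)=(1+o(1))\,g_z\,\overline{(\phi^+-\phi^-)}+o(1)g_z^{1/2}[\phi].
\end{equation}
Here $\phi^\pm$ is the average of $\phi$ over the disc $\{\xi_1=\pm r,\ |\xi'|\le r/2\}$ with weight $e^{-\beta|\xi'|^2/2}$.

This disc and $\overline B_{z\pm}$ lie in one component of $\{U<U(z)\}$. They are therefore contained in a fixed smooth bounded connected domain $O$ on which $U\le U(z)-\eta$. Both averaging densities are $O(\beta^{N/2})$. The trace and Poincar\'e inequalities on $O$ give
\[
|\phi^\pm-\hat\phi_{z\pm}|^2\le C\beta^N\int_O|\nabla\phi|^2dx\le C\beta^{N+1}e^{\beta(U(z)-\eta)}[\phi]^2=o(1)\,g_z^{-1}[\phi]^2 .
\]
Combining this with \eqref{crude} and \eqref{faces}, we obtain
\begin{gather}
g_z^{1/2}|\hat\phi_{z+}-\hat\phi_{z-}|\le C[\phi],\label{edge}\\
\cE_z(p_z,\phi)=g_z\overline{(\hat\phi_{z+}-\hat\phi_{z-})}+o(1)g_z^{1/2}[\phi].\label{flux}
\end{gather}

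\emph{Step 2: one sublevel component.} Let $\sigma$ be the height of a saddle and put $g(\sigma)=\beta^{-N/2}e^{-\beta\sigma}$. Let $\cC$ be a component of $\{U<\sigma\}$, and let $a=1_\cC\in\mathbb C^n$ indicate the minima in $\cC$. Take $r$ so small that the boxes are disjoint and no critical value lies in $(\sigma,\sigma+r^2]$. In this step we use only the boxes of saddles at height $\sigma$.

Remove the interiors of these boxes from $\{U\le\sigma\}$, and add their faces $\{\xi_1=\pm r\}$. On the resulting compact set, let $\vartheta=a_{z\pm}$ on the faces, $\vartheta=1$ on $\overline\cC$, and $\vartheta=0$ elsewhere. The closures of distinct components of $\{U<\sigma\}$ meet only at saddles of height $\sigma$. Hence $\vartheta$ is well defined and locally constant. Extend it to a smooth function on $\R^N$ that is locally constant near this compact set. Let $\zeta$ be a smooth cutoff equal to $1$ near $\{U\le\sigma\}$ and supported in $\{U<\sigma+r^2\}$. Define
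\[
\psi_\cC=\zeta\cdot\bigl(a_{z-}+(a_{z+}-a_{z-})p_z\bigr)\ \text{ on }V_z,\qquad\psi_\cC=\zeta\vartheta\ \text{ elsewhere}.
\]
The two expressions agree on the faces. They vanish near $\{|\xi'|=2r\}$, where $U\ge\sigma+3r^2/2$. So $\psi_\cC$ is Lipschitz, and it equals $a_i$ on $B_i$ if the balls are small.

For some $\eta>0$, its gradient on $\{U\le\sigma+\eta\}$ is $\sum_z(a_{z+}-a_{z-})1_{V_z}\nabla p_z$. Elsewhere the gradient is $O(\beta^{1/2})$ and has fixed compact support. Hence $[\psi_\cC]^2\le Cg(\sigma)$. By \eqref{flux}, $\cE(\psi_\cC,\phi)$ equals the part of $\cD(1_\cC,\hat\phi)$ coming from saddles at height $\sigma$, up to $o(1)g(\sigma)^{1/2}[\phi]$. Lower saddles have $a_{z+}=a_{z-}$. By \eqref{edge}, each higher saddle contributes at most $Cg_z^{1/2}[\phi]=o(1)g(\sigma)^{1/2}[\phi]$. Thus
\begin{equation}\label{comp}
\cE(\psi_\cC,\phi)=\cD(1_\cC,\hat\phi)+o(1)g(\sigma)^{1/2}[\phi].
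\end{equation}

\emph{Step 3: a general vector.} Let $\sigma_1<\dots<\sigma_q$ be the saddle heights, and $\sigma_{q+1}=\infty$. In each component $\cC$ of each set $\{U<\sigma_l\}$ choose a minimum, with index $i(\cC)$. For $l\le q$, let $\cC'$ be the component of $\{U<\sigma_{l+1}\}$ containing $\cC$. Set
\[
\psi_a=a_{i(\R^N)}+\sum_{l\le q}\ \sum_{\cC}\bigl(a_{i(\cC)}-a_{i(\cC')}\bigr)\psi_\cC .
\]
As the level rises, sublevel components are born at minima and merge only at saddles. So the first component in our list that contains $m_i$ contains no other minimum, and the sum telescopes to $a_i$ on $B_i$. For the same reason, $i(\cC)$ and $i(\cC')$ are joined by a path of edges of height at most $\sigma_l$. Therefore
\[
g(\sigma_l)\,|a_{i(\cC)}-a_{i(\cC')}|^2\le C\cD(a).
\]
Both estimates of the lemma now follow from Step 2 by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
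We use a standard fact about the Witten Laplacian (\cite{HS}; see also \cite[Proposition 1.2]{BLM}). Under (M) there is $c_0>0$ such that, for large $\beta$, the spectral projector $\Pi_0$ onto $[0,c_0]$ of the self-adjoint operator with form $[\cdot]^2$ has rank $n$. By the spectral theorem, $\|(1-\Pi_0)\phi\|\le C[\phi]$.

Let $\Pi\phi=\sum_i\hat\phi_i1_{B_i}$, an orthogonal projector of rank $n$. A smooth cutoff $\chi_i$ supported in $B_i$ and equal to $1$ near $m_i$ satisfies
\begin{equation}\label{cut}
\|\chi_i-1_{B_i}\|+\|\nabla\chi_i\|\le Ce^{-\eta\beta}\|1_{B_i}\| .
\end{equation}
Hence $\|(1-\Pi_0)\Pi\|=o(1)$. The ranks agree, so $\|\Pi-\Pi_0\|=o(1)$, and
\begin{equation}\label{poinc}
\|\phi-\Pi\phi\|\le C[\phi]+o(1)\|\phi\| .
\end{equation}
In particular $\|\phi\|\le C[\phi]$ on $\cH_0=\{\phi\in H^1(\nu):\hat\phi=0\}$. Each saddle lies above its two minima, so $\cD(a)=o(1)|a|_w^2$. Then \eqref{poinc} gives $\|\psi_a-\Pi\psi_a\|=o(1)|a|_w$. It follows that, for $\phi\in\cH_0$,
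\begin{equation}\label{mass}
\langle\psi_a,\psi_b\rangle=\langle a,b\rangle_w+o(1)|a|_w|b|_w,\qquad\langle\psi_a,\phi\rangle=o(1)|a|_w[\phi].
\end{equation}

Choose $c_1$ so small that $\cE_\lambda=\cE-\lambda\langle\cdot,\cdot\rangle$ is uniformly coercive on $\cH_0$ for $|\lambda|\le2c_1$. Put $|a|_\lambda^2=\cD(a)+|\lambda||a|_w^2$. By \eqref{key} and \eqref{mass},
\[
\cE_\lambda(\psi_a,\phi)=o(1)|a|_\lambda[\phi],\qquad|\cE_\lambda(\phi,\psi_b)|\le C[\phi]\,|b|_\lambda\qquad(\phi\in\cH_0).
\]
The Lax--Milgram lemma gives a unique $\varphi_a\in\cH_0$, holomorphic in $\lambda$, such that $\cE_\lambda(\psi_a+\varphi_a,\cdot)$ vanishes on $\cH_0$. It satisfies $[\varphi_a]=o(1)|a|_\lambda$. Therefore, uniformly for $|\lambda|\le2c_1$,
\begin{equation}\label{schur}
s_\lambda(a,b):=\cE_\lambda(\psi_a+\varphi_a,\psi_b)=\cD(a,b)-\lambda\langle a,b\rangle_w+o(1)|a|_\lambda|b|_\lambda .
\end{equation}
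This is the Schur complement of $\cE_\lambda$ in the decomposition $H^1(\nu)=\{\psi_a\}\oplus\cH_0$. So the spectrum of $\cL_r$ in $|\lambda|<2c_1$ is the zero set of $\det s_\lambda$, and algebraic multiplicities are the orders of the zeros \cite{SZ}.

Fix $\epsilon\in(0,\frac12)$. If $\lambda\ne0$ and $|\lambda-\Lambda_j|\ge\epsilon\Lambda_j$ for all $j$, then
\[
\Lambda_j+|\lambda|\le(1+2/\epsilon)\,|\Lambda_j-\lambda| .
\]
Write \eqref{schur} in an eigenbasis of $\cD$ normalized for $|\cdot|_\lambda$. The main term is diagonal, with entries of modulus at least $(1+2/\epsilon)^{-1}$, and the error has norm $o(1)$. For large $\beta$ the matrix is thus invertible at all such $\lambda$, and it stays so when the error is multiplied by any $\tau\in[0,1]$. By the argument principle, each connected component of
\[
\{0\}\cup\bigcup_{j\ge2}\{|\lambda-\Lambda_j|\le\epsilon\Lambda_j\}
\]
contains as many eigenvalues of $\cL_r$ as numbers $\Lambda_j$. A component consists of at most $n$ discs, and $\epsilon$ is arbitrary. Hence $\lambda_j^r=(1+o(1))\Lambda_j$.

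On the circle $|\lambda|=c_1$, the inverse of $s_\lambda$ is uniformly bounded for $|\cdot|_w$. Block elimination with the bounds above then gives $\|(\cL_r-\lambda)^{-1}\|\le C$ there. The numerical range of $\cL_r$ lies in a sector of half-angle less than $\pi/2$, independent of $\beta$. Integrate $e^{-t\lambda}$ against the resolvent along the boundary of a slightly wider sector with the disc $|\lambda|<c_1$ removed. On this contour $\operatorname{Re}\lambda\ge c|\lambda|\ge cc_1$, which gives the semigroup bound.
\end{proof}

\begin{remark}\label{rem:gen}
The proof used only that $A$ is bounded, continuous and uniformly elliptic, and that $\kappa_z$ is a positive eigenvalue of $-A(z)\nabla^2U(z)$. It therefore applies to the Smoluchowski dynamics, with $\kappa_z^S$ in place of $\kappa_z$.
\end{remark}

\section{Comparison with the original dynamics}\label{app:C}
We quote the following case of \cite[Theorem 2 and Corollary 1.5]{BLM}.

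\begin{lemma}\label{lem:BLM}
Assume (M), with $U$ generic, and let $\cL$ act on $L^2$ of the phase-space Gibbs measure. For large $\beta$, its spectrum in $\{\operatorname{Re}\lambda<c\}$ consists of $n$ eigenvalues, namely $0$ and $\lambda_j=(1+o(1))g_{z_j}/w_j$ for $j=2,\dots,n$. If $\Pi_\cL$ is their spectral projector, then $\|e^{-t\cL}(1-\Pi_\cL)\|\le Ce^{-ct}$.
\end{lemma}

To match the setting of \cite{BLM}, take the semiclassical parameter $2/\beta$ and
\[
f=U+\tfrac12|v|^2,\qquad A^0=\diag(0,\Gamma/2),\qquad b^0=(-v,\nabla U),\qquad c^0=\tfrac12v\cdot\Gamma v .
\]
Their hypotheses (Harmo) and (Hypo) involve $\Gamma$ only through quadratic forms comparable to those for $\Gamma=1$. That case is the standard Kramers--Fokker--Planck operator, for which they hold under (M) \cite{HHS}. Their hypothesis (Gener) follows from our genericity assumption. Their prefactor contains the negative eigenvalue of $\left(\begin{smallmatrix}0&\nabla^2U(z)\\-1&\Gamma\end{smallmatrix}\right)$, which is $-\kappa_z$ by \eqref{kappa}.

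\begin{proof}[Proof of Theorem \ref{thm:comp}]
(i) Let $a^1=(1,\dots,1)$. For $j\ge2$, let $a^j$ indicate the minima in the component of $\{U<U(z_j)\}$ containing $m_j$. The deepest of them is $m_j$, and the lowest edge leaving them is $z_j$. Hence $|a^j|_w^2\sim w_j$ for all $j$, $\cD(a^j)\sim g_{z_j}$ for $j\ge2$, and $\cD(a^1)=0$. Since the entries are $0$ or $1$,
\[
\langle a^i,a^j\rangle_w\le\min\bigl(|a^i|_w^2,|a^j|_w^2\bigr),\qquad|\cD(a^i,a^j)|\le\min\bigl(\cD(a^i),\cD(a^j)\bigr).
\]
The $m_j$ have distinct heights, and so do the $z_j$. Both forms are therefore diagonal in the basis $(a^j)$, up to a factor $1+o(1)$. By the min-max principle, the nonzero $\Lambda$'s are $(1+o(1))g_{z_j}/w_j$ in some order. Theorem \ref{thm:spec}, Remark \ref{rem:gen} and Lemma \ref{lem:BLM} now give both limits. By \eqref{kappa}, the matrix $\kappa_z\Gamma+\nabla^2U(z)$ has the negative eigenvalue $-\kappa_z^2$. Hence $\kappa_z^S>\kappa_z$, and $\theta_j>1$.

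(ii) For any of the three dynamics, let $T_t$ be the adjoint semigroup, which evolves densities relative to the Gibbs probability measure. Norms refer to that measure. Let $\lambda$ be the nonzero small eigenvalue. It is real, because the spectrum is invariant under conjugation. The initial density is $f=1_B/\rho_\beta(B)$. We claim that
\begin{equation}\label{two}
\sup_{t\ge0}\bigl\|T_tf-1-e^{-\lambda t}(f-1)\bigr\|_1\to0 .
\end{equation}

First consider $t\le\beta^2$, and let $\chi$ be the cutoff \eqref{cut} for $B$. For the original dynamics, $\|T_t\chi-\chi\|_2\le t\|v\cdot\nabla\chi\|_2$. For the other two, $\phi_t=T_t\chi-\chi$ satisfies, with $\cE$ normalized accordingly,
\[
\tfrac{d}{dt}\|\phi_t\|_2^2=-2\cE(\phi_t,\phi_t+\chi)\le C\beta^{-1}\|\nabla\chi\|_2^2 .
\]
In all three cases, \eqref{cut} and contractivity give $\|T_t1_B-1_B\|_2=o(1)\|1_B\|_2$, uniformly for $t\le\beta^2$. Mass is conserved and $0\le T_t1_B\le1$, so
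\[
\|T_t1_B-1_B\|_1=2\int_B(1-T_t1_B)\le2\|1_B\|_2\,\|T_t1_B-1_B\|_2=o(1)\rho_\beta(B).
\]
Thus $\|T_tf-f\|_1=o(1)$. Since $\lambda\beta^2\to0$, this proves \eqref{two} for $t\le\beta^2$.

For $t\ge\beta^2$, the semigroup bounds and $\|f\|_2\le e^{C\beta}$ give $T_tf=1+e^{-\lambda t}f_1+o(1)$ in $L^1$, uniformly in $t$. Here $f_1$ is the spectral component of $f$ for the eigenvalue $\lambda$. Taking $t=\beta^2$ shows that $f_1=f-1+o(1)$ in $L^1$. This completes the proof of \eqref{two}.

By \eqref{two}, the total variation distance between the position laws of two of the dynamics, with eigenvalues $\lambda$ and $\lambda'$, is
\[
|e^{-\lambda t}-e^{-\lambda't}|\,\bigl(1-\rho_\beta(B)\bigr)+o(1),
\]
uniformly in $t$. Since $\rho_\beta(B)\to0$, both limits follow from (i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Blassel} N. Blassel, Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity, arXiv:2602.16924.
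\bibitem{BLM} J.-F. Bony, D. Le Peutrec, L. Michel, Eyring--Kramers law for Fokker--Planck type differential operators, \emph{J. Eur. Math. Soc.} (2024); numbering as in arXiv:2201.01660.
\bibitem{BGK} A. Bovier, V. Gayrard, M. Klein, Metastability in reversible diffusion processes II, \emph{J. Eur. Math. Soc.} 7 (2005).
\bibitem{CCDS} C. Chen, M. Colangeli, M. H. Duong, M. Serva, Model reduction of multivariate geometric Brownian motions and localization in a two-state quantum system, arXiv:2507.09413.
\bibitem{CDM} M. Colangeli, M. H. Duong, A. Muntean, A reduction scheme for coupled Brownian harmonic oscillators, arXiv:2209.13481.
\bibitem{CDM23} M. Colangeli, M. H. Duong, A. Muntean, Model reduction of Brownian oscillators: quantification of errors and long-time behaviour, arXiv:2304.00307.
\bibitem{CDM24} M. Colangeli, M. H. Duong, A. Muntean, A hybrid approach to model reduction of Generalized Langevin Dynamics, arXiv:2405.16157.
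\bibitem{CM} M. Colangeli, A. Muntean, Reduced Markovian descriptions of Brownian dynamics: toward an exact theory, arXiv:2109.10745.
\bibitem{Duffin} R. J. Duffin, A minimax theory for overdamped networks, \emph{J. Rational Mech. Anal.} 4 (1955).
\bibitem{GK} A. N. Gorban, I. V. Karlin, \emph{Invariant Manifolds for Physical and Chemical Kinetics}, Springer, 2005.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, Puits multiples en m\'ecanique semi-classique IV, \emph{Comm. Partial Differential Equations} 10 (1985).
\bibitem{HHS} F. H\'erau, M. Hitrik, J. Sj\"ostrand, Tunnel effect for Kramers--Fokker--Planck type operators, \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{KP} P. Kalinay, J. K. Percus, Phase space reduction of the one-dimensional Fokker--Planck (Kramers) equation, arXiv:1204.1145.
\bibitem{Kramers} H. A. Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, \emph{Physica} 7 (1940).
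\bibitem{KL} M. G. Krein, H. Langer, On some mathematical principles in the linear theory of damped oscillations of continua, \emph{Integral Equations Operator Theory} 1 (1978).
\bibitem{LMS} C. Landim, M. Mariani, I. Seo, Dirichlet's and Thomson's principles for non-selfadjoint elliptic operators with application to non-reversible metastable diffusion processes, \emph{Arch. Ration. Mech. Anal.} 231 (2019).
\bibitem{Langer} J. S. Langer, Statistical theory of the decay of metastable states, \emph{Ann. Phys.} 54 (1969).
\bibitem{LPM} D. Le Peutrec, L. Michel, Sharp spectral asymptotics for nonreversible metastable diffusion processes, \emph{Probab. Math. Phys.} 1 (2020).
\bibitem{LRS} S. Lee, M. Ramil, I. Seo, Eyring--Kramers law for the underdamped Langevin process, arXiv:2503.12610.
\bibitem{MR} Z.-M. Ma, M. R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.
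\bibitem{Mik} M. Miklav\v{c}i\v{c}, A sharp condition for existence of an inertial manifold, \emph{J. Dynam. Differential Equations} 3 (1991).
\bibitem{Mora} X. Mora, Finite-dimensional attracting invariant manifolds for damped semilinear wave equations, \emph{Pitman Res. Notes Math.} 155 (1987).
\bibitem{SZ} J. Sj\"ostrand, M. Zworski, Elementary linear algebra for advanced spectral problems, \emph{Ann. Inst. Fourier} 57 (2007).
\bibitem{Smith} R. A. Smith, Massera's convergence theorem for periodic nonlinear differential equations, \emph{J. Math. Anal. Appl.} 120 (1986).
\bibitem{Titulaer} U. M. Titulaer, A systematic solution procedure for the Fokker--Planck equation of a Brownian particle in the high-friction case, \emph{Physica A} 91 (1978).
\bibitem{Wilemski} G. Wilemski, On the derivation of Smoluchowski equations with corrections in the classical theory of Brownian motion, \emph{J. Stat. Phys.} 14 (1976).
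\bibitem{Zeidler} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B}, Springer, 1990.
\end{thebibliography}

\end{document}
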